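# A short proof of the Hyder–Lin–Wei existence theorem for the singular SU(3) Toda system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyder, Lin and Wei proved that the SU(3) Toda system on the plane with several singular sources is solvable under an explicit condition on the strengths of the sources. We give a short, self-contained proof that uses no blow-up analysis, Pohozaev identity, Moser–Trudinger inequality, elliptic estimate or degree theory. We minimize a free energy over densities bounded by a constant, and use the inequality $\log r\le r-1$ to show that the minimizer solves the system. The same proof covers all simple Lie algebras and the higher-order equations in $\mathbb R^n$.

## 1. Introduction

Let $P_1,\dots,P_m\in\mathbb R^2$ be distinct points, and let $\beta_{i,\ell}\in[0,1)$ for $i=1,2$ and $\ell=1,\dots,m$. Put

$$
K_i(x)=\prod_{\ell=1}^m|x-P_\ell|^{-2\beta_{i,\ell}},\qquad 
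\beta_i=2-\sum_{\ell=1}^m\beta_{i,\ell},\qquad 
(a_{ij})=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
$$

**Theorem 1** (Hyder–Lin–Wei [HLW, Theorem 1.1]). *Let $m\ge3$, and suppose that*

$$
3(1+\beta_{i,j})<2\sum_{\ell=1}^m\beta_{i,\ell}+\sum_{\ell=1}^m\beta_{3-i,\ell},
\qquad \sum_{\ell=1}^m\beta_{i,\ell}<2
\tag{1}
$$

*for $i=1,2$ and $j=1,\dots,m$. Then there are continuous functions $u_1,u_2$ on $\mathbb R^2$ such that*

$$
-\Delta u_i=\sum_{j=1}^2a_{ij}K_je^{2u_j}\qquad(i=1,2)
\tag{2}
$$

*in the sense of distributions, and $u_i(x)+\beta_i\log|x|$ is bounded on $\{|x|\ge1\}$.*

The functions $w_i=u_i-\sum_\ell\beta_{i,\ell}\log|x-P_\ell|$ then solve the Toda system with singular sources:

$$
-\Delta w_i=\sum_ja_{ij}e^{2w_j}+2\pi\sum_\ell\beta_{i,\ell}\delta_{P_\ell},
\qquad w_i=-2\log|x|+O(1)\ \text{ as }|x|\to\infty .
$$

As in [HLW], we restate (1) in terms of masses. Set

$$
b_i=\tfrac13(2\beta_i+\beta_{3-i}),\qquad \alpha_i=\max_\ell\beta_{i,\ell}.
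$$

The first inequality in (1) says that $b_i<1-\beta_{i,j}$. The second says that $\beta_i>0$. Hence

$$
\sum_ja_{ij}b_j=\beta_i,\qquad 0<b_i<1-\alpha_i .
\tag{3}
$$

We use the hypotheses only through (3).

### Known proofs

The proof in [HLW] is a Leray–Schauder argument. Its a priori bound comes from excluding blow-up at regular points, at the sources and at infinity. This relies on the Pohozaev relation for the local masses of blowing-up solutions, due to Lin, Wei and Zhang [LWZ]. Hyder, Wei and Yang [HWY] extended that argument to all simple Lie algebras.

Theorem 1 also follows, by stereographic projection, from the earlier Moser–Trudinger inequality of Battaglia and Malchiodi [BM]. Their inequality extends that of Jost and Wang [JW] and was generalized in [Ba]. With parameters $\rho_i=4\pi b_i$, the inequalities in (3) describe exactly the range in which their functional is coercive. The deduction is short, but coercivity is itself proved through a concentration-compactness alternative, an auxiliary functional and the same Pohozaev relation. The recent degree formula of Lee, Li, Wei, Yang and Zhang [LLWYZ] goes far beyond this range and also rests on blow-up analysis.

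### What is new

The contribution is the proof. To my knowledge, it is the first proof of Theorem 1 that avoids the study of blowing-up solutions. Beyond elementary integration, it uses only two standard facts:

- Closed bounded convex sets in a Hilbert space are weakly sequentially compact, and continuous convex functions on them are weakly lower semicontinuous.
- In the plane, $-\Delta\log(1/|x|)=2\pi\delta_0$.

The main point is that a bound on the free energy gives a uniform pointwise bound on the potentials. We can therefore fix an upper bound on the densities before minimizing. Compactness is then immediate, and the minimizer needs no regularity theory.

Several ingredients are borrowed. The free energy comes from the statistical mechanics of vortices [CLMP, K]. It was used for systems without singular weights by Chipot, Shafrir and Wolansky [CSW] and by Shafrir and Wolansky [SW]. The observation that repulsive interactions have a favourable sign in this formulation goes back at least to [SW]. Bounding energy by entropy through uniform exponential integrability is Berman's form [Be] of Tian's $\alpha$-invariant argument, which he applied to scalar equations with singular measures. The preprint [F] also uses the free energy and the entropy inequality, for Liouville systems with nonsingular weights. Step 3 below is in the spirit of the conditional gradient method in optimization.

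Sections 2 and 3 contain the complete proof. Section 4 gives the extensions.

## 2. A fixed point by minimization

With the convention $0\log0=0$, we have

$$
s\log t\le s\log s-s+t\qquad(s\ge0,\ t>0),
\tag{4}
$$

with equality only if $s=t$. For $s>0$ this is $\log r\le r-1$ with $r=t/s$.

**Proposition 2.** *Let $\nu_1,\dots,\nu_N$ be Borel probability measures on $\mathbb R^n$, and let $G:\mathbb R^n\times\mathbb R^n\to[0,\infty]$ be symmetric and Borel. Let $(a_{ij})$ be a symmetric matrix with $a_{ii}>0$ and $a_{ij}\le0$ for $i\ne j$, and let $b_1,\dots,b_N>0$. Suppose that there are $\lambda_i>a_{ii}b_i$ and $\Lambda<\infty$ such that*

$$
\int e^{\lambda_iG(x,y)}\,d\nu_i(y)\le\Lambda\qquad\text{for all }x\text{ and }i.
\tag{5}
$$

*Then there are bounded Borel functions $v_1,\dots,v_N$ such that, for all $x$,*

$$
v_i(x)=\sum_ja_{ij}b_j\int G(x,y)f_j(y)\,d\nu_j(y),
\qquad\text{where}\quad f_j=\frac{e^{2v_j}}{\int e^{2v_j}\,d\nu_j}.
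\tag{6}
$$

*Proof.* Since $G\ge0$, condition (5) implies

$$
\sup_x\int G(x,y)^2\,d\nu_i(y)<\infty .
\tag{7}
$$

For $N$-tuples $f,h$ of bounded Borel functions, define

$$
U_if(x)=\int G(x,y)f_i(y)\,d\nu_i(y),\qquad 
V_if=\sum_ja_{ij}b_j\,U_jf,\qquad 
B(f,h)=\sum_ib_i\int (V_if)\,h_i\,d\nu_i .
$$

The functions $U_if$ and $V_if$ are bounded by (7). The bilinear form $B$ is symmetric by Fubini's theorem.

Let $\mathcal D$ be the set of such tuples with $f_i\ge0$ and $\int f_i\,d\nu_i=1$ for all $i$. It contains $\mathbf 1=(1,\dots,1)$. For $f\in\mathcal D$, define the entropies $H_i$, the free energy $F$ and a map $T:\mathcal D\to\mathcal D$ by

$$
H_i(f)=\int f_i\log f_i\,d\nu_i,\qquad 
F(f)=\sum_ib_iH_i(f)-B(f,f),\qquad 
(Tf)_i=\frac{e^{2V_if}}{\int e^{2V_if}\,d\nu_i}.
$$

We look for a fixed point of $T$. Write $\mathcal D_M=\{f\in\mathcal D: f_i\le M\text{ for all }i\}$.

**Step 1. There is $M\ge1$ such that $Tf\in\mathcal D_M$ whenever $f\in\mathcal D$ and $F(f)\le F(\mathbf 1)$.**

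Fix $x$. Apply (4) with $s=f_i(y)$ and $t=e^{\lambda_iG(x,y)}$, which is finite for $\nu_i$-almost every $y$, and integrate against $\nu_i$. Using (5) and taking the supremum over $x$, we get

$$
\lambda_i\sup U_if\le H_i(f)+\Lambda .
$$

Since $U_jf\ge0$ and $a_{ij}\le0$ for $j\ne i$, we also have $V_if\le a_{ii}b_i\sup U_if$. Therefore

$$
F(f)\ge\sum_ib_i\Big[(\lambda_i-a_{ii}b_i)\sup U_if-\Lambda\Big].
$$

Each $\lambda_i-a_{ii}b_i$ is positive. So if $F(f)\le F(\mathbf 1)$, the nonnegative functions $U_if$ are bounded by a constant independent of $f$. Hence $|V_if|\le L$ for all $i$, with $L$ independent of $f$. It follows that $(Tf)_i\le e^{4L}=:M$.

**Step 2. $F$ attains its minimum on $\mathcal D_M$.**

The set $\mathcal D_M$ is nonempty, closed, bounded and convex in $\prod_iL^2(\nu_i)$. So some minimizing sequence $f^k$ converges weakly to an $f\in\mathcal D_M$. Each $H_i$ is convex on $\mathcal D_M$, and it is norm-continuous there by bounded convergence. Hence $H_i(f)\le\liminf_k H_i(f^k)$.

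By (7) and weak convergence, $V_if^k\to V_if$ pointwise and boundedly, and therefore strongly in $L^2(\nu_i)$. Thus $B(f^k,f^k)\to B(f,f)$, and $f$ is a minimizer.

**Step 3. The minimizer $f$ is a fixed point of $T$.**

Since $\mathbf 1\in\mathcal D_M$, we have $F(f)\le F(\mathbf 1)$. By Step 1, $g=Tf$ belongs to $\mathcal D_M$. With $h=g-f$, so does $f+\varepsilon h$ for $0<\varepsilon\le1$.

The function $2V_if-\log g_i$ is constant and $\int h_i\,d\nu_i=0$. Hence

$$
2B(f,h)=\sum_ib_i\int(g_i-f_i)\log g_i\,d\nu_i .
$$

By the minimality of $f$ and the convexity of $H_i$,

$$
\begin{aligned}
0\le\frac{F(f+\varepsilon h)-F(f)}{\varepsilon}
&\le\sum_ib_i\big(H_i(g)-H_i(f)\big)-2B(f,h)-\varepsilon B(h,h)\\
&=\sum_ib_i\int\big(f_i\log g_i-f_i\log f_i\big)\,d\nu_i-\varepsilon B(h,h).
\end{aligned}
$$

Let $\varepsilon\to0$ and use $\int f_i\,d\nu_i=\int g_i\,d\nu_i$ to obtain

$$
\sum_ib_i\int\big(f_i\log f_i-f_i+g_i-f_i\log g_i\big)\,d\nu_i\le0 .
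$$

By (4), each integrand is nonnegative and vanishes only where $f_i=g_i$. So $f_i=g_i$ holds $\nu_i$-almost everywhere, and the functions $v_i=V_if=V_ig$ satisfy (6). ∎

## 3. Proof of Theorem 1

**The kernel.** Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and set

$$
d(x,y)=\frac{|x-y|}{\langle x\rangle\langle y\rangle},\qquad 
G(x,y)=\log\frac1{d(x,y)},\qquad 
d\sigma(y)=\langle y\rangle^{-4}\,dy .
$$

Under stereographic projection, $d$ and $\sigma$ are the chordal distance and the area measure of a sphere of diameter $1$. In particular $d\le1$, so $G\ge0$. By rotation invariance, for $0\le p<2$ and every $x$,

$$
\int d(x,y)^{-p}\,d\sigma(y)=\int_{\mathbb R^2}|y|^{-p}\langle y\rangle^{p-4}\,dy=:I_p<\infty .
\tag{8}
$$

**The measures.** Let $W_i(y)=K_i(y)\langle y\rangle^{-2\beta_i}$. Since $\beta_i+\sum_\ell\beta_{i,\ell}=2$, there are constants $C_i,C>0$ such that

$$
W_i(y)\,dy=C_i\prod_\ell d(y,P_\ell)^{-2\beta_{i,\ell}}\,d\sigma(y)
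\le C\sum_\ell d(y,P_\ell)^{-2\alpha_i}\,d\sigma(y).
\tag{9}
$$

The inequality holds because the $P_\ell$ are distinct. Indeed, for each $y$, all but at most one of the numbers $d(y,P_\ell)$ are at least $\frac12\min_{k\ne k'}d(P_k,P_{k'})$.

By (8) and (9), $W_i$ is integrable. Let $\nu_i$ be the probability measure proportional to $W_i\,dy$.

**Verification of (5).** By (3), we can choose $\lambda_i$ with

$$
a_{ii}b_i=2b_i<\lambda_i<2(1-\alpha_i).
$$

Then $p=\lambda_i+2\alpha_i<2$. Replacing both distances by the smaller one gives

$$
d(x,y)^{-\lambda_i}\,d(y,P_\ell)^{-2\alpha_i}\le d(x,y)^{-p}+d(y,P_\ell)^{-p}.
$$

By (8) and (9), it follows that $\int e^{\lambda_iG(x,y)}W_i(y)\,dy\le2mCI_p$ for every $x$. This proves (5). Let $v_i$ and $f_i$ be the bounded functions given by Proposition 2.

**Continuity.** For $R>0$, the kernel $G_R=\min(G,R)$ is bounded and continuous, and $0\le G-G_R\le G^2/R$. By (7), the continuous functions $\int G_R(\cdot,y)f_j(y)\,d\nu_j(y)$ converge uniformly to $\int G(\cdot,y)f_j(y)\,d\nu_j(y)$ as $R\to\infty$. So each $v_i$ is continuous.

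**The solution.** Define

$$
u_i=v_i-\beta_i\log\langle x\rangle+c_i,
$$

where the constant $c_i$ is determined by $e^{2c_i}\int W_ie^{2v_i}\,dx=2\pi b_i$. Then $u_i$ is continuous, and $u_i+\beta_i\log|x|$ is bounded on $\{|x|\ge1\}$. Moreover,

$$
K_ie^{2u_i}\,dx=e^{2c_i}W_ie^{2v_i}\,dx=2\pi b_i\,f_i\,d\nu_i .
$$

Insert $G(x,y)=\log\langle x\rangle+\log\frac{\langle y\rangle}{|x-y|}$ into (6). Since $\sum_ja_{ij}b_j=\beta_i$, the multiples of $\log\langle x\rangle$ in $u_i$ cancel, leaving

$$
u_i(x)=\frac1{2\pi}\sum_ja_{ij}\int_{\mathbb R^2}\log\frac{\langle y\rangle}{|x-y|}\,K_j(y)e^{2u_j(y)}\,dy+c_i .
\tag{10}
$$

Multiply (10) by $-\Delta\varphi(x)$, where $\varphi\in C_c^\infty(\mathbb R^2)$, and integrate. Fubini's theorem applies by (7), because the logarithm in (10) is at most $G(x,y)+\log\langle x\rangle$ in absolute value. Since $-\Delta_x\log\frac{\langle y\rangle}{|x-y|}=2\pi\delta_y$, we obtain (2). ∎

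## 4. Other Lie algebras and higher dimensions

Let $n\ge2$ and $\gamma_n=\frac{(n-1)!}{2}|S^n|$, so that $(-\Delta)^{n/2}\log(1/|x|)=\gamma_n\delta_0$ in $\mathbb R^n$. Let $P_1,\dots,P_m\in\mathbb R^n$ be distinct, and let $\beta_{i,\ell}\in[0,1)$ for $1\le i\le N$ and $1\le\ell\le m$. Define $\beta_i$ and $\alpha_i$ as before, and put $K_i=\prod_\ell|x-P_\ell|^{-n\beta_{i,\ell}}$.

**Theorem 3.** *Let $(a_{ij})$ be an $N\times N$ matrix with $a_{ii}>0$ and $a_{ij}\le0$ for $i\ne j$. Assume that $(a_{ij}/\tau_j)$ is symmetric for some $\tau_1,\dots,\tau_N>0$. Suppose that $b_1,\dots,b_N$ satisfy*

$$
\sum_ja_{ij}b_j=\beta_i,\qquad 0<a_{ii}b_i<2(1-\alpha_i)\qquad(1\le i\le N).
$$

*Then there are continuous functions $u_i$ on $\mathbb R^n$ and constants $c_i$ such that $u_i+\beta_i\log\langle x\rangle$ is bounded, $\int K_ie^{nu_i}\,dx=\gamma_nb_i$, and*

$$
u_i(x)=\frac1{\gamma_n}\sum_ja_{ij}\int_{\mathbb R^n}\log\frac{\langle y\rangle}{|x-y|}\,K_j(y)e^{nu_j(y)}\,dy+c_i .
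\tag{11}
$$

Equation (11) is the integral form of $(-\Delta)^{n/2}u_i=\sum_ja_{ij}K_je^{nu_j}$.

*Proof.* Define $d$ and $G$ as in Section 3. Take $d\sigma=\langle y\rangle^{-2n}dy$ and $W_i=K_i\langle y\rangle^{-n\beta_i}$, and let $\nu_i$ be the probability measure proportional to $W_i\,dy$. The integral $\int d(x,y)^{-p}\,d\sigma(y)$ is independent of $x$ and finite for $0\le p<n$. Also, (9) holds with exponents $-n\beta_{i,\ell}$ and $-n\alpha_i$.

Choose $\lambda_i$ with $a_{ii}b_i<\lambda_i<2(1-\alpha_i)$. Then $p=\frac n2\lambda_i+n\alpha_i<n$, so the argument of Section 3 gives (5) for the kernel $\frac n2G$.

Apply Proposition 2 to this kernel, the symmetric matrix $(a_{ij}/\tau_j)$ and the masses $\tau_jb_j$. This rescaling leaves the products $a_{ij}b_j$ unchanged. The resulting functions $v_i$ are bounded, and they are continuous by the same truncation argument. Set

$$
u_i=\tfrac2nv_i-\beta_i\log\langle x\rangle+c_i,
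\qquad\text{where}\quad e^{nc_i}\int W_ie^{2v_i}\,dx=\gamma_nb_i .
$$

Then $K_ie^{nu_i}\,dx=\gamma_nb_if_i\,d\nu_i$, and (11) follows from (6) exactly as (10) did. ∎

Theorem 3 contains two further known results.

- For $n=2$ and the Cartan matrix of a simple Lie algebra, the condition is $0<b_i<1-\alpha_i$. This gives the existence theorem proved in [HWY].
- For $N=1$ and $a_{11}=1$, the condition is $\sum_\ell\beta_{1,\ell}<2$ together with $\sum_{\ell\ne j}\beta_{1,\ell}>\beta_{1,j}$ for all $j$. This gives the higher-order result [HLW, Theorem 1.2]. For $n=2$ it is Troyanov's existence theorem on the sphere [T]. In that case Luo and Tian [LT] showed that the condition is also necessary when $m\ge3$ and all $\beta_{1,\ell}>0$.

## References

[Ba] L. Battaglia, *Moser–Trudinger inequalities for singular Liouville systems*, Math. Z. 282 (2016); arXiv:1410.4994.

[BM] L. Battaglia and A. Malchiodi, *A Moser–Trudinger inequality for the singular Toda system*, Bull. Inst. Math. Acad. Sin. (N.S.) 9 (2014), 1–23; arXiv:1307.3921.

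[Be] R. J. Berman, *A thermodynamical formalism for Monge–Ampère equations, Moser–Trudinger inequalities and Kähler–Einstein metrics*, Adv. Math. 248 (2013); arXiv:1011.3976.

[CLMP] E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, *A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description*, Comm. Math. Phys. 143 (1992), 501–525.

[CSW] M. Chipot, I. Shafrir and G. Wolansky, *On the solutions of Liouville systems*, J. Differential Equations 140 (1997), 59–105.

[F] *Global existence and convergence of a density heat flow for strictly subcritical Liouville systems*, preprint (2026), arXiv:2610.14455.

[HLW] A. Hyder, C.-S. Lin and J. Wei, *On SU(3) Toda system with multiple singular sources*, arXiv:1902.07298.

[HWY] A. Hyder, J. Wei and W. Yang, *On the general Toda system with multiple singular points*, arXiv:1904.05549.

[JW] J. Jost and G. Wang, *Analytic aspects of the Toda system: I. A Moser–Trudinger inequality*, Comm. Pure Appl. Math. 54 (2001), 1289–1319.

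[K] M. K.-H. Kiessling, *Statistical mechanics of classical particles with logarithmic interactions*, Comm. Pure Appl. Math. 46 (1993), 27–56.

[LLWYZ] Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, *Degree counting for singular SU(3) Toda systems*, preprint (2026), arXiv:2611.40595.

[LT] F. Luo and G. Tian, *Liouville equation and spherical convex polytopes*, Proc. Amer. Math. Soc. 116 (1992), 1119–1129.

[LWZ] C.-S. Lin, J. Wei and L. Zhang, *Classification of blowup limits for SU(3) singular Toda systems*, Anal. PDE 8 (2015), 807–837.

[SW] I. Shafrir and G. Wolansky, *Moser–Trudinger and logarithmic HLS inequalities for systems*, J. Eur. Math. Soc. 7 (2005), 413–448.

[T] M. Troyanov, *Prescribing curvature on compact surfaces with conical singularities*, Trans. Amer. Math. Soc. 324 (1991), 793–821.
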